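\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\slope}{slope}

\begin{document}

\title[Convergence of Ulam's method for Oseledets splittings]{Convergence of Ulam's method for Lyapunov exponents and Oseledets splittings of almost every expanding cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

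\begin{abstract}
We prove that Ulam's method recovers (i) the Lyapunov exponents above the Lasota--Yorke threshold and (ii) the corresponding Oseledets spaces, for almost every uniformly mixing random piecewise expanding map. The dimension and the aperiodic ergodic driving are arbitrary. No uniform hyperbolicity of the splitting is assumed, and no noise is added to the Ulam matrices. An example shows that ``almost every'' cannot be replaced by ``every''. For this class of systems, these results answer a question of Froyland, Gonz\'alez-Tokman and Quas.
\end{abstract}

\maketitle

\section{Introduction}

The Multiplicative Ergodic Theorem (MET) of Oseledets \cite{Oseledets} supplies random products of linear maps with a substitute for eigenvalues and eigenspaces. Its semi-invertible versions \cite{FLQ,GTQ14} apply to the Perron--Frobenius operators of a forced dynamical system. The top Oseledets space then gives the random invariant density. The next few spaces describe the coherent structures which slow down mixing \cite{FLQ,FLS}, as isolated eigenfunctions do for a single map \cite{DFS}.

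These objects are usually computed by Ulam's method: phase space is divided into small cells, and each map is replaced by its matrix of transition probabilities between cells. For a single expanding map, Li \cite{Li} proved convergence of the invariant density, and the theory of Keller and Liverani \cite{KL} gives convergence of the isolated spectrum. For random maps, Froyland, Gonz\'alez-Tokman and Quas \cite{FGQ14} proved convergence of the top Oseledets space; see \cite{GLN} for recent quantitative results. In \cite{FGQ15} they asked whether the subsequent Oseledets spaces converge too. Robustness to numerical error is listed again as an unsolved problem in \cite{FGQ19}.

The difficulty is that Lyapunov exponents are discontinuous functions of the cocycle \cite{Bochi,BV}. Two ways around it are known. The first, due to Ledrappier and Young \cite{LY}, is to consider perturbations which are themselves absolutely continuous noise. It was extended to non-invertible matrices in \cite{FGQ15}, and to a class of Hilbert space cocycles in \cite{FGQ19}. The Ulam error, however, is determined by the map. The second is to assume that the Oseledets splitting is uniformly hyperbolic. Under this assumption Crimmins \cite{Crimmins}, following Bogensch\"utz \cite{Bog}, proved a random Keller--Liverani theorem and the convergence of Fej\'er approximations. Without it, natural perturbations can destroy the whole spectrum below the top exponent, as Gonz\'alez-Tokman and Quas showed for Blaschke products \cite{GTQ21}.

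We show here that the answer to the question is negative for some cocycles, and positive for almost all uniformly mixing ones. We know of no earlier convergence theorem for Ulam's method beyond the top space which applies to non-uniformly hyperbolic splittings.

From \cite{LY,FGQ15} we take the plan of dividing time into good and bad stretches of logarithmic length, and of joining them at logarithmic cost by means of estimates for polynomials. In those papers the joins are made by noise which connects every direction to every other. A change of the map acts quite differently: it alters the Ulam matrix non-linearly, and only moves mass between neighbouring cells. We show that, for typical maps, these local changes suffice to bound a minor of a long product from below by a product of minors of short ones, whenever their rows and columns are suitably linked. We then build linked minors along true orbits of the maps. This carries $k$-dimensional volumes across an arbitrary stretch of time at bounded cost per step.

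\subsection{Statements of the main results}

Let $\sig$ be an invertible ergodic measure-preserving transformation of a Lebesgue probability space $(\Omega,\PP)$, and let $\T^d=\R^d/\Z^d$. A \emph{piecewise expanding cocycle} is a measurable family of maps $T_\om\colon\T^d\to\T^d$ and closed singular sets $\Gamma_\om$ (possibly empty) such that, for some constants $\Lambda\ge2$, $0<\vartheta<1$ and $r_0>0$:
\begin{enumerate}
\item[(E1)] for each $0<\rho\le1$, the set $\Gamma_\om$ is covered by $\Lambda\rho^{1-d}$ balls of radius $\rho$;
\item[(E2)] on each ball of radius at most $r_0$ which misses $\Gamma_\om$, the map $T_\om$ is $C^1$ and
\[
\vartheta^{-1}\dist(x,y)\le\dist(T_\om x,T_\om y)\le\Lambda\dist(x,y).
\]
\end{enumerate}
Let $\LL_\om f(z)=\sum_{y\notin\Gamma_\om,\,T_\om y=z}f(y)/|\det DT_\om(y)|$ be the Perron--Frobenius operator, and put $\LL^{(t)}_\om=\LL_{\sig^{t-1}\om}\cdots\LL_\om$. We use the same notation for other products along orbits. Write $|f|$ for the $L^1$ norm, and $\Var f=\sum_\nu|\partial_\nu f|(\T^d)$. The cocycle is \emph{admissible} if, after increasing $\Lambda$ and $\vartheta<1$ if necessary, it satisfies a Lasota--Yorke inequality and a mixing condition:
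\begin{enumerate}
\item[(LY)] $\Var\LL_\om f\le\alpha(\om)\Var f+\Lambda|f|$, where $\Lambda^{-1}\le\alpha\le\Lambda$ and $\int\log\alpha\,d\PP<0$;
\item[(M)] for every coordinate cube $Q\subseteq\T^d$ and every $t\ge0$, almost everywhere,
\[
\Lambda^{-1}\Leb(Q)-\Lambda\vartheta^t\le\LL^{(t)}_\om1_Q\le\Lambda\Leb(Q)+\Lambda\vartheta^t.
\]
\end{enumerate}
Examples are random $C^2$ expanding circle maps, random $C^2$ maps of $\T^d$ with expansion greater than $\sqrt d$, and uniformly covering random Lasota--Yorke maps with slopes greater than 2; see \S\ref{sec:examples}.

Since $BV$ is not separable, we fix any $s\in(0,1)$ and let $\LL_\om$ act on the fractional Sobolev space $X=W^{s,1}(\T^d)$. Put $\kappa=s\int\log\alpha\,d\PP$. As $s\to1$, this tends to the usual threshold for $BV$. Let $0=\lam_1>\lam_2>\dots$ be the Lyapunov exponents greater than $\kappa$, and let $Y_i(\om)$ be their Oseledets spaces. Put $D_0=0$ and $D_i=\dim Y_1+\dots+\dim Y_i$. Set $\mu_j=\lam_i$ for $D_{i-1}<j\le D_i$. If this list is finite, extend it by $\mu_j=\kappa$.

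Divide $\T^d$ into the $N^d$ standard \emph{cells} of side $1/N$. Let $X_N$ be the space of functions which are constant on cells, and let $P_N$ be the conditional expectation onto $X_N$. The \emph{Ulam cocycle} is $A_\om=P_N\LL_\om$, acting on $X_N$. Its matrix entries are $N^d\Leb(J\cap T_\om^{-1}I)$, for cells $I$ and $J$. We denote its Lyapunov exponents by $\mu_1^N\ge\mu_2^N\ge\dots\ge-\infty$.

As in the theory of prevalence \cite{HSY}, ``almost every'' refers to the addition of a random series. Fix an integer $r\ge2$, and a smooth $\phi\colon\R^d\to[0,1]$ which equals 1 on $B(0,2d)$ and is supported in $B(0,3d)$. The \emph{modes} are the constant vector fields $e_1,\dots,e_d$ and the fields
\[
\phi_{q,c,\nu}(x)=2^{-(r+1)q}\phi(2^q(x-c))\,e_\nu
\qquad(2^q>6d,\ c\in2^{-q}\Z^d/\Z^d,\ 1\le\nu\le d).
\]
List them as $(\phi_m)$. If $|\xi_m|\le1$ for all $m$, then $\Phi_\xi=\sum\xi_m\phi_m$ converges in $C^r$, with uniformly bounded norm. We consider two models.
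\begin{enumerate}
\item[(A)] \emph{Driving with an independent component.} The map at time $t$ is $T_{\sig^t\om}+\ep\Phi_{\xi^t}$, where the $\xi^t_m$ are independent and uniform on $[-1,1]$. The base is the product of $\sig$ with a Bernoulli shift.
\item[(B)] \emph{Prescribed driving.} The base is $\sig$ itself, and the cocycle is
\[
T_\om+\ep\Phi_{\xi(\om)},\qquad\xi_m(\om)=\sum_j\zeta_{m,j}\psi_j(\om).
\]
The parameters $\zeta_{m,j}$ are chosen once, independently and uniformly from $[-1,1]$.
\end{enumerate}
In (B), the $\psi_j\ge0$ are measurable functions with $\sum_j\psi_j\le1$ and the following separation property, for some constant $C$. For a.e.\ $\om$ and every $H\ge2$, there is a $j$ such that
\begin{equation}\label{eq:sep}
\psi_j(\om)\ge H^{-C}\quad\text{and}\quad\psi_j(\sig^t\om)=0\ \text{ for }0<|t|\le H.
\end{equation}
Such functions exist whenever $\sig$ is aperiodic. Indeed, for each $l\ge1$, partition $\Omega$ into countably many sets $W$ with $W\cap\sig^tW=\emptyset$ for $0<|t|\le2^l$, and take the functions $2^{-l}1_W$. If $\sig$ is a Diophantine rotation of a torus, one can instead take smooth bumps at all dyadic scales, normalised as above. The perturbation is then jointly $C^r$ in $(\om,x)$. Similar expansions were used by Chulaevsky \cite{Chu} for Schr\"odinger operators.

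\begin{thm}\label{thm:main}
Let $(T_\om)$ be a piecewise expanding cocycle. Fix $\ep\in(0,1)$ small enough that all the maps $T_\om+\ep\Phi_\xi$ satisfy \textup{(E2)} with common constants. The following statements hold for the cocycle \textup{(A)} if it is admissible, and for the cocycle \textup{(B)} for almost every $\zeta$ for which it is admissible.
\begin{enumerate}[(I)]
\item (Lyapunov exponents) For every $j$, $\max(\mu_j^N,\kappa)\to\mu_j$ as $N\to\infty$.
\item (Oseledets spaces) For large $N$, let $Y_i^N(\om)$ be the sum of the Oseledets spaces of the Ulam cocycle belonging to the exponents $\mu_j^N$ with $D_{i-1}<j\le D_i$. Then $Y_i^N\to Y_i$ in probability, for the Hausdorff distance between unit balls in $L^1$.
\end{enumerate}
\end{thm}

We stress that $\ep$ does not tend to zero. Its only purpose is to select a typical cocycle, which is then compared with its own Ulam approximations along the full sequence of grids. For example, every $C^r$ expanding circle map cocycle over a Diophantine rotation has arbitrarily $C^r$-small perturbations for which (I) and (II) hold. We do not obtain a rate of convergence, and we do not treat $r=\infty$ or cocycles which fail (M).

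The exceptional set cannot be removed.

\begin{thm}\label{thm:example}
There is an i.i.d.\ cocycle of two analytic expanding circle maps for which $\mu_2>-1>\kappa$ whenever $s\ge3/4$, while $\mu_2^N=-\infty$ for every $N=2^l$, $l\ge1$.
\end{thm}

\subsection{Outline of the paper}
Section \ref{sec:prelim} sets up the function space and shows that the Ulam cocycle follows the true one for any fixed multiple of $\log N$ steps. Sections \ref{sec:exponents} and \ref{sec:spaces} contain the proofs of the two parts of Theorem \ref{thm:main}. Theorem \ref{thm:example} is proved in Section \ref{sec:failure}.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes constants independent of $N$ and $\om$, and $N$ is always assumed large. A function $K\ge1$ is \emph{tempered} if $\frac1t\log K(\sig^t\om)\to0$ a.e.\ as $t\to\pm\infty$.

We give $X_N$ the Euclidean norm $|f|_2$ of the vector of cell values. For an operator $B$ on $X_N$, let $\Xi_j(B)$ be the logarithm of the product of its $j$ largest singular values. Let $\det(B|U)$ be the factor by which $B$ multiplies volume on a subspace $U$, and let $\vol$ be the volume spanned by a tuple of vectors. Put $\Sigma_j=\mu_1+\dots+\mu_j$ and $\Sigma_j^N=\mu^N_1+\dots+\mu_j^N$.

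We often use the following consequence of (E2). If $B(y,\rho)$ misses $\Gamma_\om$ and $\rho\le r_0$, then $T_\om$ has a local inverse from $B(T_\om y,\rho)$ into $B(y,\rho)$, which contracts distances by $\vartheta$.

\subsection{Examples of admissible cocycles}\label{sec:examples}
Suppose first that the $T_\om$ are uniformly expanding and uniformly $C^2$, with $\Gamma_\om=\emptyset$. Differentiating $\LL_\om f$ gives (LY) with $\alpha=\sup\|DT_\om^{-1}\|_{\ell^\infty\to\ell^\infty}$. This is less than 1 if the expansion exceeds $\sqrt d$. The preimages under $T^{(t)}_\om$ of a fundamental domain tile the torus by sets of diameter $O(\vartheta^t)$, each containing one preimage of a given point $z$. By bounded distortion, $\LL^{(t)}_\om1_Q(z)$ is comparable to the measure of those tiles whose preimage of $z$ lies in $Q$. That measure is $\Leb(Q)+O(\vartheta^t)$, which gives (M).

Suppose next that the $T_\om$ are piecewise $C^2$ circle maps, with uniform $C^2$ bounds, branch lengths bounded below, and $\inf_{\om,x}|T'_\om(x)|>2$. Then (LY) holds with a constant $\alpha<1$ \cite{LaY}. Assume uniform covering: for each interval $J$ there is an $n$ such that $T^{(n)}_\om J$ has full measure for a.e.\ $\om$. We recall the standard argument for (M); compare \cite{Liverani,Buzzi}. For large $a$, the cone $\mathcal C_a=\{f\ge0:\Var f\le a|f|\}$ is invariant, and long products map it into $\mathcal C_{a/2}$. Each $f\in\mathcal C_a$ is at least $|f|/2$ on one of $\lceil2a\rceil$ equal intervals. Hence there are $n$ and $c\in(0,\frac12]$ with $\LL^{(n)}_\om f-c|f|\in\mathcal C_a$ for all $f\in\mathcal C_a$. By iteration, functions of mean zero decay exponentially in $BV$, and $\LL^{(t)}_\om1$ is bounded above and below for $t\ge n$. Applying this to $1_Q-\Leb(Q)$ gives (M).

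Covering holds, for instance, if every branch winds at least $1+c$ times around the circle, for some $c>0$. In that case, and in the smooth case, all the cocycles in (A) and (B) are admissible when $\ep$ is small.

\subsection{The Oseledets splitting}
For the rest of this section, fix an admissible cocycle. We use the interpolation norm on $X$:
\[
\|f\|=|f|+\int_0^1t^{-s-1}\KK(t,f)\,dt,\qquad\KK(t,f)=\inf_{g\in BV}\big(|f-g|+t\Var g\big).
\]
The space $X$ contains $BV$, and smooth functions are dense in it. By (LY), $\KK(t,\LL_\om f)\le\KK(\alpha t,f)+2\Lambda t|f|$. Also, $P_N$ increases neither $|g|$ nor $\Var g$, and $|P_Ng-g|\le N^{-1}\Var g$. Since $\KK(t,f)\le Ct^s\|f\|$, we obtain, with $\bar\alpha=\alpha^s$,
\begin{equation}\label{eq:norms}
\begin{gathered}
\|\LL_\om f\|\le\bar\alpha(\om)\|f\|+C|f|,\qquad\|P_Nf\|\le\|f\|,\\
|P_Nf-f|\le CN^{-s}\|f\|,\qquad|f(\cdot+w)-f|\le C|w|^s\|f\|.
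\end{gathered}
\end{equation}
On $X_N$ we have $\Var f\le2dN|f|$, so that
\begin{equation}\label{eq:inverse}
N^{-2}\|f\|\le|f|\le|f|_2\le N^d|f|\le N^d\|f\|.
\end{equation}

For $f\in X$, the map $\om\mapsto\LL_\om f$ is measurable into $L^1$, and hence into the separable space $X$. The inclusion $X\subset L^1$ is compact. Thus the index of compactness of the cocycle is at most $\kappa$ \cite[Lemma C.5]{GTQ14}. The top exponent is 0, by \eqref{eq:norms} and preservation of the integral. The semi-invertible MET \cite[Theorem 2.10 and Lemma 2.13]{GTQ14} therefore applies, and gives the following.

Let $k=D_i$, where $i\ge0$, and let $E(\om)=Y_1(\om)\oplus\dots\oplus Y_i(\om)$. There are measurable equivariant projections $\Pi_\om$ onto $E(\om)$, of tempered norm, such that $\|\LL_\om^{(t)}(I-\Pi_\om)\|$ has exponential growth rate at most $\mu_{k+1}$. On $E$ the cocycle is invertible, with exponents $\mu_1,\dots,\mu_k$. Its inverse there has growth rate $-\mu_k$, and its determinant has growth rate $\Sigma_k$. Here volume on $E(\om)$ is normalised by the unit ball of $\|\cdot\|$.

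Fix $\mu_{k+1}<\lam_*<\lam_-<\lam_+<\mu_k$, with the convention $\mu_0=\infty$. Then there is a tempered $K$ such that $\|\Pi_\om\|\le K(\om)$ and, for $t\ge0$,
\begin{equation}\label{eq:tempered}
\|\LL^{(t)}_\om(I-\Pi_\om)\|\le K(\om)e^{\lam_*t},\quad
\bar\alpha^{(t)}(\om)\le K(\om)e^{\lam_*t},\quad
\|\LL^{(-t)}_\om|_{E(\om)}\|\le K(\om)e^{-\lam_+t}.
\end{equation}
Indeed, the best constants in these bounds (taking the first on $\ker\Pi_\om$) are finite and satisfy $K\le C\,K\circ\sig$. Birkhoff's theorem, applied to $\log K-\log K\circ\sig$, shows that they are tempered.

Let $X^0$ and $X^0_N$ be the invariant subspaces of functions of mean zero. Vectors with negative exponent lie in $X^0$. So the exponents on $X^0$ are those on $X$ with one copy of 0 removed, and the same holds for the Ulam cocycle. Everything in the rest of this section applies equally to $X^0$ and $X_N^0$, with their own lists of exponents.

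\subsection{Adapted norms}
The operators $A_\om$ and $\LL_\om$ are not close in operator norm. To compare them, we combine the Lyapunov norms of Pesin theory with the two-norm method of \cite{KL}; see also \cite{Crimmins}. For $x\in E(\om)$ and $y\in\ker\Pi_\om$, define
\begin{gather*}
\|x\|_\om=\sup_{t\ge0}e^{\lam_+t}\|\LL^{(-t)}_\om x\|,\qquad
|y|_\om=\sup_{t\ge0}e^{-\lam_-t}|\LL^{(t)}_\om y|,\\
w(\om)=\sup_{t\ge0}e^{-\lam_-t}\bar\alpha^{(t)}(\om),\qquad
\|y\|_\om=|y|_\om+\theta w(\om)\|y\|.
\end{gather*}
Here $\theta=N^{-\beta}$, for a small $\beta\in(0,1)$. Note that $\|\LL_\om x\|_{\sig\om}\ge e^{\lam_+}\|x\|_\om$. For $f=x+y$, put $\|f\|_\om=\|x\|_\om+\|y\|_\om$. If $f\ne0$, put $\slope(f)=\|y\|_\om/\|x\|_\om\in[0,\infty]$.

\begin{lem}\label{lem:adapted}
For every sufficiently small $\beta>0$ there is a tempered $K_1$, independent of $N$, with the following properties. We have $\theta\|f\|\le\|f\|_\om\le K_1(\om)\|f\|$ and
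\begin{equation}\label{eq:interp}
\|\Pi_\om g\|_\om+|g-\Pi_\om g|_\om\le K_1(\om)\theta^2\max(\|g\|,N^s|g|).
\end{equation}
If $f=x+y$ and $A_\om f=x'+y'$ are the decompositions at $\om$ and $\sig\om$, then
\[
\|x'-\LL_\om x\|_{\sig\om}\le K_1(\om)\theta\|f\|_\om,\qquad
\|y'\|_{\sig\om}\le e^{\lam_-}\|y\|_\om+K_1(\om)\theta\|f\|_\om.
\]
\end{lem}

\begin{proof}
We allow $K_1$ to increase from line to line. The comparison of norms follows from \eqref{eq:tempered}.

Let $\|g\|\le1$ and $|g|\le N^{-s}$. Iterating \eqref{eq:norms} gives $\|\LL^{(t)}_\om g\|\le K(\om)e^{\lam_*t}+C^tN^{-s}$. This is at most $2K(\om)e^{\lam_*t}$ when $t=\lfloor c\log N\rfloor$ and $c>0$ is small. By equivariance,
\[
\|\Pi_\om g\|\le2K(\om)K(\sig^t\om)^2e^{-(\lam_+-\lam_*)t}.
\]
The function $\sup_{t\ge0}K(\sig^t\om)^2e^{-(\lam_+-\lam_*)t/2}$ is tempered. Hence $\|\Pi_\om g\|$ is bounded by a tempered function times a negative power of $N$. The same is then true of $|g'|$, where $g'=g-\Pi_\om g$. Choose $p\in(0,1)$ with $(1-p)\lam_*\le\lam_-$. For all $t\ge0$,
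\[
|\LL^{(t)}_\om g'|\le\min\big(|g'|,K(\om)e^{\lam_*t}\big)\le K(\om)|g'|^pe^{\lam_-t}.
\]
This proves \eqref{eq:interp}.

Now take $g=A_\om f-\LL_\om f$, so that $x'=\LL_\om x+\Pi_{\sig\om}g$ and $y'=\LL_\om y+(g-\Pi_{\sig\om}g)$. By \eqref{eq:norms},
\[
\max(\|g\|,N^s|g|)\le C\|f\|\le C\theta^{-1}\|f\|_\om.
\]
So \eqref{eq:interp} gives the bound for $x'$, and also $|y'|_{\sig\om}\le e^{\lam_-}|y|_\om+K_1\theta\|f\|_\om$. Finally, $y'=A_\om y+(A_\om-\LL_\om)x-\Pi_{\sig\om}g$, whence $\|y'\|\le\bar\alpha(\om)\|y\|+K_1\|f\|_\om$. Multiply this by $\theta w(\sig\om)$, and use $\bar\alpha(\om)w(\sig\om)\le e^{\lam_-}w(\om)$.
\end{proof}

\subsection{Blocks of logarithmic length}
In \cite{LY,FGQ15}, the block length is a particular multiple of the logarithm of the error. It is essential for us that the multiple $M$ below can be arbitrarily large.

\begin{prop}\label{prop:blocks}
Let $k=D_i\ge1$ and $\gamma=(\mu_k-\mu_{k+1})/10$. Define slopes using $\lam_-=\mu_{k+1}+\gamma$ and $\lam_+=\mu_k-\gamma$. Let $0<\chi<\gamma$, let $M$ be sufficiently large, and put $n=\lceil M\log N\rceil$. There are sets $G_N$ with $\PP(G_N)\to1$ such that, for $\om\in G_N$, the operator $B=A^{(n)}_\om$ on $X_N$ has the following properties.
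\begin{enumerate}[(a)]
\item $\Xi_j(B)\le n(\Sigma_j+\chi)$ for $j\le k+1$.
\item If $f\in X_N$ has slope at most $\log N$, then $|Bf|_2\ge e^{n(\mu_k-2\gamma)}|f|_2$.
\item Let $V\subset X$ have dimension $k$, with $\|\Pi_\om f\|\ge(\log N)^{-1/2}\|f\|$ on $V$. Then $P_NV$ has dimension $k$, and $\log\det(B|P_NV)\ge n(\Sigma_k-\chi)$.
\item Let $U\subset X_N$ have dimension $k$, with $\log\det(B|U)\ge n(\Sigma_k-2\gamma)$. Then all non-zero vectors of $BU$ have slope at most $1/\log N$ at $\sig^n\om$. Moreover, for each $x\in E(\sig^n\om)$ there is an $f\in BU$ with $|f-x|\le(\log N)^{-1/2}\|x\|$.
\end{enumerate}
\end{prop}

\begin{proof}
We require of $\om\in G_N$ that:
\begin{itemize}
\item $K_1(\sig^t\om)\le\theta^{-1/2}$ for $0\le t\le n$;
\item $K_1(\om),\,K_1(\sig^n\om)\le(\log N)^{1/4}$;
\item the determinant of $\LL^{(n)}_\om$ on $E(\om)$ is at least $e^{n(\Sigma_k-\chi/2)}$.
\end{itemize}
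These conditions hold with probability tending to 1. We impose the first one also for the finitely many other adapted norms used in (a). Along the block, all norms on $X_N$ are then comparable up to a factor $N^C$. Here $C$ is independent of $M$, so $N^C\le e^{Cn/M}$ is negligible for large $M$.

Write $f_t=A^{(t)}_\om f=x_t+y_t$, abbreviate $\|\cdot\|_{\sig^t\om}$ to $\|\cdot\|_t$, and put $\theta'=\theta^{1/2}(1+\log N)$. Note that $n\theta'\to0$. If $\slope(f_t)\le\log N$, then Lemma \ref{lem:adapted} gives
\begin{equation}\label{eq:cone}
\|x_{t+1}-\LL_{\sig^t\om}x_t\|_{t+1}\le\theta'\|x_t\|_t,\qquad
\slope(f_{t+1})\le e^{-(\lam_+-\lam_-)/2}\slope(f_t)+C\theta'.
\end{equation}
In particular, the conditions $\slope\le1$ and $\slope\le\log N$ persist in time. If instead $\slope(f_t)>1$, then
\begin{equation}\label{eq:outside}
\|y_{t+1}\|_{t+1}\le(e^{\lam_-}+\theta')\|y_t\|_t.
\end{equation}

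(a) Let $k'\in\{D_0,\dots,D_i\}$. Use the splitting of index $k'$, with $\lam_-$ within $\chi/(2k+2)$ of $\mu_{k'+1}$. The condition $x_n=0$ defines a subspace of $X_N$ of codimension at most $k'$. If $f$ lies in it and $f_n\ne0$, then all the $f_t$ have slope greater than 1. So \eqref{eq:outside} gives $|Bf|_2\le N^Ce^{\lam_-n}|f|_2$, which bounds the $(k'+1)$st singular value of $B$. For $j\le k+1$, the largest $k'<j$ satisfies $\mu_{k'+1}=\mu_j$. Hence the $j$th singular value is at most $e^{n(\mu_j+\chi/(k+1))}$.

(b) By \eqref{eq:cone}, $\|x_n\|_n\ge(e^{\lam_+}-\theta')^n\|x_0\|_0$. Now compare norms.

(c) Let $f\in V$ be non-zero. Applying \eqref{eq:interp} to $P_Nf-f$ gives $\|\Pi_\om P_Nf\|\ge\frac12(\log N)^{-1/2}\|f\|$. Also $\|P_Nf\|_\om\le(\log N)^{1/4}\|f\|$. Thus $P_Nf$ is non-zero and has slope at most $\log N$. It follows that $\Pi_{\sig^t\om}$ identifies $A^{(t)}_\om P_NV$ with $E(\sig^t\om)$, and that this map and its inverse have norm at most $N^C$. By \eqref{eq:cone}, each step is identified with $(I+O(\theta'))\LL_{\sig^t\om}$, the error being measured in the adapted norm. Therefore
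\[
\det(B|P_NV)\ge N^{-C}(1-C\theta')^ne^{n(\Sigma_k-\chi/2)}\ge e^{n(\Sigma_k-\chi)}.
\]

(d) By (a) with $j=k-1$, every $f\in U$ satisfies $|Bf|_2\ge e^{n(\mu_k-3\gamma)}|f|_2$. Let $f\neq0$, and suppose that $\slope(f_t)>1$ for all $t\le n-\sqrt n$. Then \eqref{eq:outside} gives $|Bf|_2\le N^CC^{\sqrt n}e^{\lam_-n}|f|_2$, which is impossible since $\lam_-=\mu_k-9\gamma$. Hence \eqref{eq:cone} applies for at least $\sqrt n$ steps, starting from slope at most 1. This gives
\[
\slope(f_n)\le e^{-4\gamma\sqrt n}+C\theta'\le1/\log N.
\]
So $\Pi_{\sig^n\om}$ maps $BU$ onto $E(\sig^n\om)$, and $|y_n|\le\|y_n\|_n\le K_1(\sig^n\om)\|x_n\|/\log N$.
\end{proof}

\section{Convergence of Lyapunov exponents}\label{sec:exponents}

From now on, $T_\om$ denotes the perturbed cocycle of (A) or (B), and $(\Omega,\PP,\sig)$ denotes its base. When $\om$ is understood, we write $T_t$, $\Gamma_t$ and $A_t$ for the objects at $\sig^t\om$.

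By subadditivity, $\Sigma_j^N\le\frac1n\int\Xi_j(A^{(n)}_\om)\,d\PP$. For $n\ge\log N$, the integrand is at most $Cn$ by \eqref{eq:norms} and \eqref{eq:inverse}. So Proposition \ref{prop:blocks}(a) gives, for each $i$,
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\Sigma_j^N\le\Sigma_j\qquad(j\le D_i+1).
\end{equation}
We shall prove that
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\Sigma_k^N\ge\Sigma_k\qquad(k=D_i).
\end{equation}
As in \cite{FGQ15}, this is enough for Theorem \ref{thm:main}(I). Indeed, $j\mapsto\Sigma^N_j$ is concave, while $j\mapsto\Sigma_j$ is affine between consecutive $D_i$. Hence $\Sigma_j^N\to\Sigma_j$ for $j\le D_i$, and then \eqref{eq:upper} gives $\limsup\mu^N_{D_i+1}\le\mu_{D_i+1}$.

Removing a zero exponent changes neither side of \eqref{eq:lower}. \emph{For the rest of this section we therefore work on $X^0$ and $X_N^0$}, and fix $k=D_i\ge1$ for the restricted cocycle.

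Put $h=1/N$. A \emph{face} $F$ separates two cells $J^-$ and $J^+=J^-+he_\nu$. Let $z_F$ be its centre, and let $g_F=1_{J^+}-1_{J^-}\in X_N^0$. Given times $u<v$, faces $F=(F_1,\dots,F_k)$ and cells $I=(I_1,\dots,I_k)$, define
\[
Z(u,v;F,I)=\Big|\det\Big[(A_{v-1}\cdots A_{u+1}\,g_{F_a})(I_b)\Big]_{a,b=1}^k\Big|.
\]
Thus $Z(u,v;F,I)\le2^k\exp\Xi_k(A_{v-1}\cdots A_{u+1})$. We call $(I,F)$ a \emph{link at time $t$} if, for each $b$, the cell $I_b$ misses $\Gamma_t$ and contains in its interior a $T_t$-preimage of $z_{F_b}$.

There are three costs to estimate. Joining two minors through a link costs $O(\log N)$ (Step 1). Crossing an arbitrary stretch by linked minors costs $O(1)$ per unit time (Step 2). A good block of length $M\log N$ costs $O(\chi)$ per unit time (Step 3). Since good blocks occupy most of the time, the total cost is small (Step 4).

\begin{step}Joining minors through a link.\end{step}

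This is the only step which uses the random series. The argument is in the spirit of the fractional moment method for rank-one perturbations \cite{AM}.

\begin{lem}\label{lem:poly}
For $1\le b\le k$, let $W_b\subset[-1,1]$ be measurable, and let $\pi_b\colon W_b\to\R$ be a measurable function with $|\pi_b(\xi)-\pi_b(\xi')|\ge\lam|\xi-\xi'|$, where $\lam>0$. Let $f$ be a polynomial of degree at most one in each of $k$ variables, in which the product of all the variables has coefficient $f_*\ne0$. Then
\[
\int_{W_1\times\dots\times W_k}\bigg|\frac{f_*}{f(\pi_1(\xi_1),\dots,\pi_k(\xi_k))}\bigg|^{1/2}d\xi\le(4\lam^{-1/2})^k.
\]
\end{lem}

\begin{proof}
For any real $x$, the set where $|\pi_b-x|\le\lam t$ has measure at most $\min(2t,2)$. Hence $\int_{W_b}|\pi_b-x|^{-1/2}\le4\lam^{-1/2}$. Integration in one variable therefore replaces $f$ by its coefficient in that variable, at the price of a factor $4\lam^{-1/2}$. Repeat this $k$ times.
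\end{proof}

Let $\delta_N(\om)$ be the smaller of $h$ and the distance from the union of the faces to the set $\bigcup_FT_\om^{-1}(z_F)\setminus\Gamma_\om$.

\begin{prop}\label{prop:join}
In model \textup{(A)}, and for almost every $\zeta$ in model \textup{(B)}, there are $C,\tau>0$ such that the following holds for all large $N$. We have $\delta_N>0$ a.e., and there is a function $R_N\ge1$ with $\int R_N^\tau\,d\PP\le N^C$ such that, for a.e.\ $\om$,
\begin{equation}\label{eq:join}
Z(u,0;F,I')\,Z(0,v;F',I)\le R_N(\om)\,(v-u)^C\,Z(u,v;F,I)
\end{equation}
for all $u<0<v$, all $F$ and $I$, and all links $(I',F')$ at time $0$.
\end{prop}

\begin{proof}
Let $\EE$ denote integration over the base in model (A), and over both $\om$ and $\zeta$ in model (B). We use one property of these models. Given $H\ge2$ and a finite set of modes, one can condition so that:
\begin{itemize}
\item their coefficients at time 0 are independent, with densities at most $H^C$;
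\item the unperturbed maps, and all other coefficients at times $|t|\le H$, are fixed.
\end{itemize}
In (A) this is immediate. In (B), fix $\om$, take $j$ from \eqref{eq:sep}, and fix all parameters except the $\zeta_{m,j}$ with $m$ in the given set.

Apply this first to the constant modes, with $H=2$. Then $T_0$ is a fixed map plus a random translation of bounded density. The image under the fixed map of the non-singular points within distance $t$ of the faces has measure at most $2d\Lambda^dNt$. There are $dN^d$ face centres. So the event $\delta_N<t$ has probability at most $N^Ct$, and
\begin{equation}\label{eq:delta}
\EE\,\delta_N^{-1/2}\le N^C.
\end{equation}

Next fix $H\ge2$, and $q$ with $8d\Lambda2^{-q}<h$. A \emph{configuration} consists of times $u<0<v$ with $v-u\le H$, tuples $F,I,F',I'$, and centres $c_b\in2^{-q}\Z^d/\Z^d$. We require the cells $I'_b$ to be distinct, and the ball $B_b=B(c_b,3d2^{-q})$ to lie in $I_b'$. There are at most $(2^qH)^C$ configurations. Call a configuration \emph{active} if, for each $b$, the cell $I'_b$ misses $\Gamma_0$, and $z_{F'_b}=T_0y_b$ for some $y_b$ within $d2^{-q}$ of $c_b$. We claim that
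\begin{equation}\label{eq:moment}
\EE\bigg[1_{\rm active}\bigg(\frac{Z(u,0;F,I')Z(0,v;F',I)}{Z(u,v;F,I)}\bigg)^{1/2}\bigg]\le(2^qH)^C,
\end{equation}
where the ratio is read as 0 if its numerator vanishes.

Let $e_{\nu_b}$ be normal to $F'_b$, and let $\xi_b$ be the coefficient of the mode $(q,c_b,\nu_b)$ at time 0. Condition as above, leaving $\xi_1,\dots,\xi_k$ free. Since the balls $B_b$ are disjoint, activity is a condition of the form $\xi_b\in W_b$ for all $b$. When it holds, $T_0B_b$ lies within $4d\Lambda2^{-q}<h/2$ of $z_{F'_b}$, and so in the two cells $J_b^\pm$ adjoining $F'_b$. Consequently
\[
A_0f=A_*f+\sum_{b=1}^k\pi_b(\xi_b)f(I_b')\,g_{F_b'},\qquad
\pi_b(\xi_b)=N^d\Leb(B_b\cap T_0^{-1}J_b^+),
\]
where $A_*$ does not depend on the $\xi_b$. The determinant defining $Z(u,v;F,I)$ therefore has degree at most one in each $\pi_b$. Its coefficient of $\pi_1\cdots\pi_k$ has absolute value $Z(u,0;F,I')Z(0,v;F',I)$.

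Let $\xi_b<\xi_b'$ belong to $W_b$. In passing from $\xi_b$ to $\xi_b'$, every image point moves in the direction $e_{\nu_b}$, so no point of $B_b$ leaves $T_0^{-1}J_b^+$. On $B(y_b,2^{-q})$, where $y_b$ corresponds to $\xi_b$, the displacement is exactly $\ep2^{-(r+1)q}(\xi_b'-\xi_b)$. The image of this ball contains $B(z_{F_b'},2^{-q})$. Hence a slab of this thickness in the latter ball crosses the face. Since Jacobians are at most $\Lambda^d$,
\[
\pi_b(\xi_b')-\pi_b(\xi_b)\ge C^{-1}\ep2^{-(r+d)q}(\xi_b'-\xi_b).
\]
Lemma \ref{lem:poly} now proves \eqref{eq:moment}.

Let $\Theta$ be the sum, over $q$, $H$ and all configurations, of the random variables in \eqref{eq:moment} multiplied by $(2^qH)^{-C_1}$. If $C_1$ is large, then $\EE\Theta\le1$. Consider any instance of \eqref{eq:join}. If two of the cells $I_b'$ coincide, the left side vanishes. Otherwise, take $H=v-u$ and the least $q$ with $8d\Lambda2^{-q}<\delta_N$. Let $c_b$ be the centre nearest to the preimage of $z_{F'_b}$ in $I'_b$. This gives an active configuration. Hence \eqref{eq:join} holds with exponent $2C_1$ and
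\[
R_N=1+\Theta^2(16d\Lambda/\delta_N)^{2C_1}.
\]
By \eqref{eq:delta} and the Cauchy--Schwarz inequality, $\EE R_N^\tau\le N^C$ for small $\tau>0$. This finishes the proof in model (A). In model (B), Fubini's theorem, Markov's inequality and the Borel--Cantelli lemma show that, for a.e.\ $\zeta$, we have $\delta_N>0$ a.e.\ and $\int R_N^\tau\,d\PP\le N^{C+2}$ for all large $N$.
\end{proof}

We now fix an admissible cocycle which satisfies the conclusion of Proposition \ref{prop:join} for every $k$.

\begin{step}Crossing an arbitrary stretch of time.\end{step}

Put $\rho=N^{-1/2}$. A tuple $y=(y^1,\dots,y^k)\in(\T^d)^k$ is \emph{safe at time $t$} if its points are at distance at least $\rho$ from each other and from $\Gamma_t$. An \emph{orbit} is a sequence of tuples with $y^b_t\notin\Gamma_t$ and $y^b_{t+1}=T_ty^b_t$ at each step. It is \emph{safe} if all of its tuples are. Put $L_0=\sqrt d/(1-\vartheta)$ and $L=L_0/(1-\vartheta)$. A tuple of cells $I$ is \emph{near} $y$ if each $I_b$ contains a point within $Lh$ of $y^b$.

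\begin{lem}\label{lem:transport}
Let $(y_t)_{u\le t\le v}$ be a safe orbit, where $1\le v-u\le\log N/(4\log\Lambda)$. Let $I$ be near $y_v$. Then there is a link $(I',F)$ at time $u$ such that $I'$ is near $y_u$ and $Z(u,v;F,I)\ge N^{-C}$.
\end{lem}

\begin{proof}
Choose $x^a_v\in I_a$ within $Lh$ of $y^a_v$. Pull it back by the local inverses along the orbit, obtaining points $x^a_t$ within $Lh$ of $y^a_t$. Let $B^a_t$ be the closed ball of radius $L_0h$ about $x_t^a$. For a cell $J$, put
\[
p_b(J)=(A_{v-1}\cdots A_{u+1}1_J)(I_b).
\]
This is the probability that the Ulam chain moves from $J$ at time $u+1$ to $I_b$ at time $v$.

Suppose that $J\subset B(x^a_{u+1},3L_0h)$, and let $J=J_{u+1},\dots,J_v$ be a path of positive probability. By forward induction, $J_t$ lies within $C\Lambda^{t-u}h\le CN^{-3/4}$ of $x_t^a$. In particular, the path avoids the singular sets, and it cannot end at $I_b$ for $b\ne a$. If it ends at $I_a$, then backward induction gives $J_t\subset B_t^a$, by (E2) and the identity $\vartheta L_0+\sqrt d=L_0$. We conclude that, for such $J$,
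\begin{equation}\label{eq:local}
p_b(J)=0\ \text{ for }b\ne a,\qquad p_a(J)=0\ \text{ unless }J\subset B^a_{u+1}.
\end{equation}

On the other hand, the local preimage of a cell in $B^a_{t+1}$ has measure at least $\Lambda^{-d}h^d$. It meets a bounded number of cells, all contained in $B^a_t$. Starting from $I_a$ and choosing at each step the cell with the largest share, we find a cell $J\subset B_{u+1}^a$ with $p_a(J)\ge C^{-(v-u)}\ge N^{-C}$.

Move from $J$ in the direction $e_1$ until reaching a cell which is not contained in $B_{u+1}^a$. This takes at most $2L_0+1$ moves, and $p_a$ vanishes on the last cell. So $p_a$ jumps by at least $N^{-C}$ across some face $F_a$ of a cell in $B_{u+1}^a$. By \eqref{eq:local}, the matrix defining $Z(u,v;F,I)$ is diagonal, and its diagonal entries are these jumps.

Finally, $z_{F_a}$ has a preimage within $\vartheta(L_0+L)h\le Lh$ of $y^a_u$. Since $\delta_N>0$, this preimage is interior to a cell $I'_a$. That cell misses $\Gamma_u$ because $y_u$ is safe.
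\end{proof}

We next find safe orbits with prescribed ends. A tuple $z$ is \emph{$t_*$-regular at time $v$} if every orbit of at most $t_*$ steps which ends at $z$ at time $v$ is safe. This includes the orbit with no steps. Put $\ell=\lceil(d+1)\log N/\log(1/\vartheta)\rceil$.

\begin{lem}\label{lem:steer}
For each $c\in(0,1]$ there is a $t_*$ such that the following holds for large $N$. Let $v-u\ge\ell$, and let $S\subset(\T^d)^k$ be a union of products of cells, of measure at least $c$. Then almost every $z$ which is $t_*$-regular at time $v$ is the end of a safe orbit which starts in $S$ at time $u$.
\end{lem}

\begin{proof}
Assume first that $v-u\le2\ell$. We shall find an orbit whose starting tuple is itself $t_*$-regular. By (E2), the preimages of almost every $z$ avoid any given null set. We may therefore use (M) pointwise, for all cubes with rational vertices. In particular, $\LL^{(t)}1\le2\Lambda$.

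Give each orbit ending at $z$ a weight, namely the product of the inverse Jacobians along its $k$ components. Since $\vartheta^\ell\le h^{d+1}$, (M) gives $\LL^{(v-u)}1_J\ge h^d/(2\Lambda)$ for every cell $J$. So the orbits which start in $S$ have total weight at least $(2\Lambda)^{-k}c$.

Let $W$ be either the $\rho$-neighbourhood of $\Gamma_{v-t}$ or a ball of radius $\rho$. Put $\rho_t=\max(\rho,\vartheta^{t/d})$. By (E1), $W$ is covered by $C\rho_t^{1-d}$ rational cubes of side at most $\rho_t$. Hence (M) gives
\[
\LL_{\sig^{v-t}\om}^{(t)}1_W\le C\rho_t^{1-d}(\rho_t^d+\vartheta^t)\le C\rho_t.
\]
Apply this to one component of an orbit, with the others held fixed. It shows that, among the orbits of any given length at least $t$, those which are unsafe at time $v-t$ have weight at most $C\rho_t$. For $t\le t_*$ there are none. So the unsafe orbits from time $u$ have total weight at most $C(\ell\rho+\vartheta^{t_*/d})$.

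An orbit whose starting tuple is not $t_*$-regular can be extended backwards, by at most $t_*$ steps, to start at an unsafe tuple. The extension retains at least the fraction $\Lambda^{-dkt_*}$ of the weight. Since $\rho_t=\rho$ for $t\ge\ell$, such orbits have total weight at most $C(t_*+1)\Lambda^{dkt_*}\rho$.

If we take first $t_*$ and then $N$ large, the two bounds sum to less than $(2\Lambda)^{-k}c$. This gives the required orbit. For a longer stretch, divide it into pieces of length between $\ell$ and $2\ell$. Work backwards, using the whole of $(\T^d)^k$ in place of $S$ for every piece except the earliest.
\end{proof}

\begin{step}Entering and leaving a good block.\end{step}

Fix $c$, $t_*$, $\chi$ and $M$, and let $n=\lceil M\log N\rceil$. We call $\om$ \emph{good} if there are a link $(I,F)$ at time $-1$ and a union $S$ of products of cells, with $\Leb(S)\ge c$, such that:
\begin{enumerate}[(i)]
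\item every tuple in $I_1\times\dots\times I_k$ is $t_*$-regular at time $-1$;
\item $Z(-1,n;F,J)\ge e^{n(\Sigma_k-2\chi)}$ for every tuple of cells $J$ near a point of $S$.
\end{enumerate}

\begin{lem}\label{lem:good}
For each $\eta>0$ there is a $c\in(0,1]$ with the following property. For every $t_*$, every $\chi\in(0,\gamma)$ and every sufficiently large $M$, we have $\PP(\om\text{ is good})>1-\eta$ for all large $N$.
\end{lem}

\begin{proof}
Choose a measurable basis $x_1(\om),\dots,x_k(\om)$ of $E(\om)$, with $\|x_a\|=1$. These functions are linearly independent, so $\det[x_a(y^b)]$ does not vanish for almost every $y\in(\T^d)^k$. Choose $c$ so that, with probability greater than $1-\eta/2$, the set
\[
S_0(\om)=\big\{y:|\det[x_a(y^b)]|\ge2c,\ \max_{a,b}|x_a(y^b)|\le1/c\big\}
\]
has measure at least $2c$.

\emph{A regular region.} Fix $\om$. For $z\in\T^d$, count the backward trajectories of $z$ from time 0 which have between 1 and $t_*+1$ steps and avoid the singular sets at negative times. By local invertibility, this count is lower semicontinuous. By (M) it is bounded almost everywhere, and hence everywhere. Take a point at which it attains its maximum, which is positive. On a small closed ball about this point, all such trajectories are continuations of those of the centre. They therefore stay a positive distance from the singular sets.

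Choose disjoint closed cubes $Q_1',\dots,Q'_k$ in this ball. By compactness, trajectories ending in different cubes stay a positive distance apart. Let $Q_a$ be a smaller cube concentric with $Q_a'$. Suppose that $N$ is large and that each $F_a$ is a face of a cell meeting $Q_a$. Let $I_a$ be a cell containing a non-singular $T_{-1}$-preimage of $z_{F_a}$. Then $(I,F)$ is a link and $T_{-1}I_a\subset Q'_a$. Hence (i) holds.

\emph{Reaching the fast space from this region.} Composition with $T_\om$ preserves $BV\cap L^\infty$. Indeed, off $\Gamma_\om$ the map is locally bi-Lipschitz and has bounded multiplicity. By (E1), cutting off a bounded function near $\Gamma_\om$ adds only a bounded amount of variation.

By (M) and (LY), for a fixed large $t$, the function $\LL^{(t)}_\om1_{Q_a}$ belongs to $BV$ and is bounded above and away from zero. So, for smooth $f$ of mean zero, the function
\[
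U=1_{Q_a}\cdot\big(f/\LL^{(t)}_\om1_{Q_a}\big)\circ T^{(t)}_\om
\]
belongs to $X^0$ and satisfies $\LL^{(t)}_\om U=f$. Such $f$ are dense in $X^0$, so their projections fill $E(\sig^t\om)$. By equivariance, the vectors $\Pi_\om U$ fill $E(\om)$. We can thus choose $U_a\in X^0$, supported in $Q_a$, such that $\Pi_\om U_1,\dots,\Pi_\om U_k$ is a basis of $E(\om)$.

The cubes and the functions $U_a$ do not depend on $N$. They can be chosen measurably, from rational cubes and countable dense sets of functions. Hence conditions on them which hold for all large $N$, for a.e.\ $\om$, hold with probability tending to 1.

\emph{The entrance.} Let $\om\in G_N$ and $B=A^{(n)}_\om$. For large $N$, Proposition \ref{prop:blocks}(c) applies to the span of the $U_a$. Also $\vol(P_NU_1,\dots,P_NU_k)\ge1/N$, because $P_NU_a\to U_a$ in $L^1$ and $|\cdot|\le|\cdot|_2$.

The function $P_NU_a$ has mean zero and is supported in the box of cells which meet $Q_a$. Using a spanning tree of this box, write it as a combination of the functions $g_{F}$ for faces inside the box, with coefficients at most $N^d|U_a|\le N^{d+1}$. By multilinearity, there is a tuple $F$, with $F_a$ in the $a$th box, such that
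\begin{equation}\label{eq:entrance}
\vol(Bg_{F_1},\dots,Bg_{F_k})\ge N^{-C}e^{n(\Sigma_k-\chi)}.
\end{equation}
Here $C$ depends only on $d$ and $k$. As shown above, $F$ belongs to a link satisfying (i).

\emph{The exit.} If $M$ is large, then \eqref{eq:entrance} allows us to apply Proposition \ref{prop:blocks}(d) to the span of the $g_{F_a}$. Write $x_a=x_a(\sig^n\om)$. We obtain functions $V_a$ in the span of the $Bg_{F_b}$ with $|V_a-x_a|\le(\log N)^{-1/2}$. By \eqref{eq:norms},
\[
|V_a(\cdot+w)-x_a|\le(\log N)^{-1/2}+Ch^s
\]
for each of the boundedly many $w\in h\Z^d$ of length at most $(L+\sqrt d)h$.

Assume that $\Leb(S_0(\sig^n\om))\ge2c$. By Markov's inequality, this set has a subset of measure at least $c$ on which all the differences $V_a(y^b+w)-x_a(y^b)$ are at most $(\log N)^{-1/4}$ in size. Let $S$ be the union of the products of cells which meet this subset. If $J$ is near a point of $S$, then $|\det[V_a(J_b)]|\ge c$ for large $N$. Since $\vol(V_1,\dots,V_k)\le(2N^d)^k$,
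\[
Z(-1,n;F,J)=|\det[V_a(J_b)]|\,\frac{\vol(Bg_{F_1},\dots,Bg_{F_k})}{\vol(V_1,\dots,V_k)}\ge N^{-C}e^{n(\Sigma_k-\chi)}.
\]
For large $M$, this gives (ii).
\end{proof}

\begin{step}Assembling the estimates.\end{step}

Fix $\eta>0$ and $\chi\in(0,\gamma)$. Take $c$ from Lemma \ref{lem:good} and $t_*$ from Lemma \ref{lem:steer}. Then take $M$ large, and finally $N$ large. The constants below do not depend on $\eta$, $\chi$ or $M$.

For a typical $\om$, choose blocks $[u_j,v_j]$, with $v_j=u_j+n+1$, as follows. Let $u_1$ be the first $u\ge0$ for which $\sig^{u+1}\om$ is good. Let $u_{j+1}$ be the first such $u\ge v_j+\ell$. The $j$th block comes with a link at time $u_j$ and a set $S_j$ at time $v_j$.

By Lemma \ref{lem:steer}, there is a safe orbit from $S_j$ at time $v_j$ to the cells of the link at time $u_{j+1}$. Divide $[v_j,u_{j+1}]$ into at most $C(u_{j+1}-v_j)/\log N$ pieces, each short enough for Lemma \ref{lem:transport}. Apply that lemma to the pieces, from the last to the first. This produces a link at each division point and at $v_j$. The cells of the link at $v_j$ are near a point of $S_j$, so property (ii) of the $j$th block applies to them.

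Do this for $1\le j\le p$. Let $H=u_{p+1}-u_1$, and let $H'$ be the total length of the gaps $[v_j,u_{j+1}]$. By the ergodic theorem,
\begin{equation}\label{eq:gaps}
\limsup_{p\to\infty}H'/H\le\eta+\ell/n\le\eta+C/M.
\end{equation}
We have constructed times $u_1=t_0<\dots<t_m=u_{p+1}$, with $m\le CH'/\log N$, and a link $(I^i,F^i)$ at each $t_i$. Write $Z_{i,j}=Z(t_i,t_j;F^i,I^j)$. Since $\Sigma_k\le0$,
\begin{equation}\label{eq:pieces}
\sum_{i=0}^{m-1}\log Z_{i,i+1}\ge pn(\Sigma_k-2\chi)-Cm\log N\ge H(\Sigma_k-2\chi)-CH'.
\end{equation}

For $i<l<j$, Proposition \ref{prop:join} gives
\[
\log Z_{i,j}\ge\log Z_{i,l}+\log Z_{l,j}-\log R_N(\sig^{t_l}\om)-C\log(t_j-t_i).
\]
Apply this by repeatedly bisecting the index interval $[0,m]$. Each of $t_1,\dots,t_{m-1}$ is used once. At depth $e$, where $2^e<m$, there are at most $2^e$ index intervals, each with $j-i\le2m/2^e$. Also $t_j-t_i\le(j-i)N$. The terms $\log(t_j-t_i)$ therefore sum to at most
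\[
m\log N+\sum_{2^e<m}2^e\log(2m/2^e)\le Cm\log N.
\]

Choose $C_2$ so large that
\[
\int\log^+(R_N/N^{C_2})\,d\PP\le\tau^{-1}N^{-\tau C_2}\int R_N^\tau\,d\PP\longrightarrow0
\]
as $N\to\infty$. Using \eqref{eq:pieces} and $m\log N\le CH'$, we obtain
\[
\log Z_{0,m}\ge H(\Sigma_k-2\chi)-CH'-\sum_{t_0<t<t_m}\log^+\big(R_N(\sig^t\om)/N^{C_2}\big).
\]
Divide by $H$ and let $p\to\infty$. The left side has upper limit at most $\Sigma_k^N$. By \eqref{eq:gaps} and the ergodic theorem, it follows that
\[
\liminf_{N\to\infty}\Sigma_k^N\ge\Sigma_k-2\chi-C(\eta+1/M).
\]
Letting $M\to\infty$ and then $\eta,\chi\to0$ proves \eqref{eq:lower}, and with it Theorem \ref{thm:main}(I).\qed

\section{Convergence of Oseledets spaces}\label{sec:spaces}

We return to the full spaces $X$ and $X_N$, and show that (I) implies (II) for any admissible cocycle. The principle is that frequent misalignment would lower the exponents. It is due to Ochs \cite{Ochs}, and was developed for non-invertible operators in \cite{FGQ19}.

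Let $k=D_i$. By (I), $\mu_k^N>\mu^N_{k+1}$ for large $N$. The MET for matrices \cite{FLQ} then gives an equivariant splitting $X_N=E_i^N(\om)\oplus W_i^N(\om)$, where $E_i^N$ carries the top $k$ exponents and $W_i^N$ carries the rest.

\begin{lem}\label{lem:slopes}
Define slopes as in Proposition \ref{prop:blocks}. With probability tending to 1, all non-zero vectors of $E_i^N(\om)$ have slope at most $1/\log N$, and all non-zero vectors of $W_i^N(\om)$ have slope greater than $\log N$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}(II) from Lemma \ref{lem:slopes}]
We use superscripts $(i)$ and $(i-1)$ for the projections and adapted norms of index $D_i$ and $D_{i-1}$, taking the same $\theta$ for both. The letter $C_\om$ denotes finite measurable functions independent of $N$. Suppose that the conclusion of Lemma \ref{lem:slopes} holds for $i$, and also for $i-1$ if $i>1$.

Let $f\in Y_i^N(\om)$, and put $x=\Pi^{(i)}_\om f$ and $y=f-x$. Since $f\in E_i^N(\om)$,
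\[
|y|\le\|y\|^{(i)}_\om\le C_\om\|x\|/\log N.
\]
Put $x_0=\Pi^{(i-1)}_\om f$, which is zero if $i=1$. If $i>1$, then $\lam_-^{(i-1)}>\lam_-^{(i)}$, so that $\|y\|_\om^{(i-1)}\le\|y\|_\om^{(i)}$. Since $f\in W^N_{i-1}(\om)$,
\[
\|x_0\|\le\frac{\|x-x_0\|_\om^{(i-1)}+\|y\|_\om^{(i-1)}}{\log N}\le\frac{C_\om\|x\|}{\log N}.
\]
On the finite-dimensional range of $\Pi^{(i)}_\om$ we have $\|x\|\le C_\om|x|$. Thus, once $\log N$ is large compared with $C_\om$, the vector $x-x_0\in Y_i(\om)$ lies within $C_\om|f|/\log N$ of $f$ in $L^1$. The spaces $Y_i^N(\om)$ and $Y_i(\om)$ have the same finite dimension. Their unit balls are therefore within $C_\om/\log N$ of each other, which proves (II).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slopes}]
Take $\chi$, $M$, $n$, $G_N$ and $B$ as in Proposition \ref{prop:blocks}. Let $\Delta_1(\om)=\log\det(B|E_i^N(\om))$. Let $\Delta_2(\om)$ be the logarithm of the volume factor of the induced map
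\[
X_N/W_i^N(\om)\longrightarrow X_N/W_i^N(\sig^n\om),
\]
for the quotient Euclidean norms. Both functions are at most $\Xi_k(B)$. Both are Birkhoff sums of functions which are bounded above and have ergodic average $\Sigma^N_k$. Hence both have integral $n\Sigma_k^N$.

For $l=1,2$, the function $\Sigma_k+\chi-\Delta_l/n$ is non-negative on $G_N$, and is bounded below by a constant everywhere. By (I), its integral is $\chi+o(1)$. Markov's inequality gives
\[
\PP\big(\Delta_l<n(\Sigma_k-2\gamma)\big)\le\chi/(2\gamma)+o(1).
\]

Let $\om\in G_N$ lie outside these two events. Proposition \ref{prop:blocks}(d) gives the first assertion of the lemma at $\sig^n\om$. For the second, suppose that some non-zero $f\in W_i^N(\om)$ has slope at most $\log N$. Consider the $(k+1)$-dimensional space spanned by $f$ and $W_i^N(\om)^\perp$. Since $Bf\in W_i^N(\sig^n\om)$, its volume is multiplied by at least $e^{\Delta_2}|Bf|_2/|f|_2$. Parts (a) and (b) of the proposition give
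\[
\Sigma_k+\mu_k-4\gamma\le\Xi_{k+1}(B)/n\le\Sigma_k+\mu_{k+1}+\chi.
\]
This contradicts $\mu_k-\mu_{k+1}=10\gamma$.

By invariance of $\PP$, the conclusion of the lemma fails with probability at most $\chi/\gamma+o(1)$. That conclusion involves neither $\chi$ nor $M$, so we may let $\chi\to0$.
\end{proof}

\section{Failure of convergence}\label{sec:failure}

We adapt the mechanism by which convolution collapses the spectrum in \cite{GTQ21}. The additional point is to place the second exponent above the Lasota--Yorke threshold.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Identify $\T^1$ with the unit circle, and put $b_a(z)=(z+a)/(1+az)$. Consider the Blaschke products
\[
B_0(z)=z^4,\qquad B_1(z)=b_{1/5}\big(z\,b_{3/4}(z^{35})\big).
\]
Apply them independently, with probabilities $1/20$ and $19/20$. On the circle, $|b_a'|\ge(1-a)/(1+a)$, and the angular derivatives of factors add. So $|B_1'|\ge\frac23(1+\frac{35}7)=4$. The cocycle is therefore admissible with $\alpha=1/4$, and $\kappa=-s\log4<-1$ for $s\ge3/4$.

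Let $p_w$ be the Poisson kernel at $w$. For a finite Blaschke product $B$, the operator $\LL_B$ maps $p_w$ to $p_{B(w)}$, as one sees by integrating against harmonic functions. Both of our maps preserve the interval $(0,1)$. For $w$ in this interval, put $f_w=\partial_wp_w$. Then $f_w\in X^0$ and
\[
\LL_{B_i}f_w=B_i'(w)f_{B_i(w)}.
\]
The integral of $f_w$ against $\operatorname{Re}z$ is 1, so $|f_w|\ge1$. Hence $\mu_2$ is at least the lower growth rate of the derivative along the random orbit of $w=1/5$.

On $(0,1)$ we have $B_1\ge\frac15$ and $B_1'\ge\frac23\cdot\frac34=\frac12$. Consider an application of $B_0$ preceded by exactly $j$ consecutive applications of $B_0$. It takes place at a point $w\ge5^{-4^j}$, where $B_0'(w)\ge5^{-3\cdot4^j}$. The ergodic theorem now gives
\[
\mu_2\ge-\log2-3\log5\sum_{j\ge0}\frac{4^j}{20^{j+1}}=-\log2-\tfrac3{16}\log5>-1.
\]

Finally, let $N=2^l$. The operator $\LL_{B_0}$ maps $X_N$ into $X_{\max(1,N/4)}$. So the $l$th power of its Ulam matrix has rank one. Almost surely, $B_0$ is applied $l$ times in a row at some point, and from then on the product of Ulam matrices has rank one. Thus $\mu_2^N=-\infty$.
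\end{proof}

\end{document}
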